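\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\im}{\operatorname{im}}
\newcommand{\AV}{{\rm AV}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{On the zero-amplitude limit and the Hamiltonian structure
of the Whitham equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dubrovin--Novikov procedure averages a local Poisson bracket over a
family of $m$-phase solutions. Maltsev proved the Jacobi identity for the
result under two assumptions: the bracket has finitely many annihilators
on each solution, and certain linear systems with small divisors are
solvable for a dense set of solutions. We remove both assumptions for
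analytic families that contain a constant state. For every analytic local
bracket, in any dimension and for any number of phases, the Jacobi identity
holds on the whole family as soon as two conditions hold at this one state.
They are a bound on the corank of a numerical matrix and the non-resonance
of the linear frequencies. Examples show that neither can be omitted. The
theorem covers degenerate brackets with infinitely many annihilators, such
as the bracket of a compressible fluid with vorticity.
\end{abstract}

\section{Introduction.}

This paper concerns the Hamiltonian form of the Whitham equations, which
govern slow modulations of periodic and quasiperiodic waves. The starting
point is a system in $\mathbb R^d$ with a local Poisson bracket, a family of
its $m$-phase solutions, and $m+s$ commuting local integrals. The values of
the integrals and the wave numbers serve as parameters of the family. From
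these data the procedure of Dubrovin and Novikov produces a skew-symmetric
bracket for the slow variables. The difficult point is its Jacobi identity.

The result that we improve is Theorem 4.1 of Maltsev \cite{MinimalSet}.
Its hypotheses concern the Hamiltonian operator $B$ evaluated on the
nonlinear waves, which is a differential operator with variable coefficients
on the torus $\mathbb T^m$. One has to know its kernel, and one has to solve
certain equations $B\beta=v$ for a dense set of waves. For a general
operator these hypotheses are hard to check. For the bracket of a
compressible fluid in dimension $d\geq 2$ the first one is false.

Many families of waves reach a constant state $\varphi_0$ when the
amplitudes vanish. We show that for an analytic family it is enough to
examine this state. Suppose that

\smallskip
1) at $\varphi_0$ the operator $B$ annihilates at most $s$ independent
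constant vectors;

2) some linear combination of the integrals has $\varphi_0$ as a critical
point, and its linear frequencies there form a Diophantine vector.

\smallskip\noindent
Then the averaged bracket is a Poisson bracket for waves of all amplitudes,
and the Whitham system is Hamiltonian with respect to it (Theorems
\ref{main} and \ref{ham}). Nothing else is required of $B$. It may be
non-elliptic, its symbol may be degenerate, and its kernel may have infinite
dimension on every wave. For one phase, condition 2) says that one frequency
is different from zero. For several phases it holds at suitable wave numbers
whenever none of the dispersion laws involved is constant.

The price is analyticity of the bracket, the integrals and the family. For
smooth families we prove a criterion which contains Maltsev's theorem and
needs no assumption on the annihilators (Theorem \ref{smooth}). As in
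\cite{MinimalSet}, all brackets and integrals are local.

Chapter 2 studies the linearized flows on a family of $m$-phase solutions
and introduces the notion of a non-resonant point. Chapter 3 describes the
Whitham system, the averaged bracket and the earlier work on it. Chapter 4
proves the main theorems. Chapter 5 treats the KdV equation and capillary
fluids, and gives counterexamples showing that 1) and 2) are both needed.

\section{Commuting flows and their linearizations on a family of
$m$-phase solutions.}

The aim of this chapter is Lemma \ref{formal}, a Fredholm alternative for the
pair formed by the Hamiltonian operator and one linearized flow. We prove it
in formal Laurent series around a single point of the family. That point may
be a constant state, where all operators have constant coefficients.

Let $\varphi=(\varphi^1,\dots,\varphi^n)$ be fields on $\mathbb R^d$ with
the local Poisson bracket
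\begin{equation}\label{bracket}
\{I_1,I_2\}=\int \delta I_1\cdot B\,\delta I_2\;d^dx ,\qquad
B=\sum_{l}B_l(\varphi,\varphi_{\bf x},\dots)\,\partial_{\bf x}^{\,l}.
\end{equation}
The sum over multi-indices $l$ is finite, and $\delta I$ is the variational
derivative. A prime denotes linearization with respect to $\varphi$, and a
dagger denotes the formal adjoint. Repeated indices are summed. With a local
functional $I$ we associate its flow $F=B\,\delta I$ and the symmetric
operator $R=(\delta I)'$. For two covectors we define a third one,
$[\chi,\psi]=-[\psi,\chi]$, by
$$\int[\chi,\psi]\cdot w\;d^dx=\int\chi\cdot B'(w)\psi\;d^dx .$$
The product rule gives
\begin{gather}
F'w=B'(w)\,\delta I+BRw,\qquad
F'^{\dagger}\chi=[\chi,\delta I]-RB\chi, \label{lin}\\
\delta\{I_1,I_2\}=R_1F_2+F_2'^{\dagger}\delta I_1
=R_1F_2-R_2F_1+[\delta I_1,\delta I_2]. \label{grad}
\end{gather}
We use the Jacobi identity in the following standard forms
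\cite[Chapter 7]{Olver}:
\begin{gather}
\cyc\int[\chi_1,\chi_2]\cdot B\chi_3\;d^dx=0, \label{jac1}\\
B\,\delta\{I_1,I_2\}=F_1'F_2-F_2'F_1,\qquad
B'(F)=F'B+BF'^{\dagger}. \label{jac2}
\end{gather}
These formulas remain true for densities that depend explicitly on $\bf x$.

An $m$-phase solution has the form
$\Phi({\bf k}_1x^1+\dots+{\bf k}_dx^d+\bm\theta_0)$, where $\Phi$ belongs to
$$\cF=C^\infty(\mathbb T^m,\mathbb R^n),\qquad
\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m .$$
Local expressions and operators are evaluated on it by the substitution
$\varphi\to\Phi$, $\partial_{x^j}\to k^\alpha_j\partial_{\theta^\alpha}$.
We write $\langle\,\cdot\,\rangle$ for the mean over $\mathbb T^m$ and put
$\langle\chi,\psi\rangle=\langle\chi\cdot\psi\rangle$.

Let
$$I^\gamma=\int P^\gamma(\varphi,\varphi_{\bf x},\dots)\,d^dx,\qquad
\gamma=1,\dots,m+s,$$
be functionals that commute, in the sense that the densities of their
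pairwise brackets are total divergences. On a function $\Phi$ we put
$\zeta^\gamma=\delta I^\gamma$ and $U^\gamma=\langle P^\gamma\rangle$.

\begin{definition}\label{family}
A family $\Lambda$ of $m$-phase solutions with the minimal set of integrals
$I^\gamma$ consists of a connected manifold $\cP$ of dimension $md+m+s$ and
smooth functions $\Phi(\bm\theta,p)$, $k^\alpha_j(p)$,
$\omega^{\alpha\gamma}(p)$ such that
\begin{equation}\label{tori}
B\zeta^\gamma=\omega^{\alpha\gamma}\,\Phi_{\theta^\alpha}
\qquad\text{for all }p\in\cP .
\end{equation}
A point $p$ is regular if $({\bf k},{\bf U})$ are local coordinates at $p$,
the functions $\Phi_{\theta^\alpha}$ are linearly independent, and
${\rm rk}\,\|\omega^{\alpha\gamma}\|=m$. We require that regular points
exist. The family is analytic if the manifold $\cP$ and the functions $B_l$,
$P^\gamma$, $\Phi$, $\bf k$, $\omega^{\alpha\gamma}$ are real-analytic.
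\end{definition}

The regular points form a family with a minimal set of integrals in the
sense of \cite{MinimalSet}, except that all conditions on annihilators are
dropped. The other points are admitted so that the amplitudes may vanish.

In a chart of $\cP$ let $\Delta$ be the product of the Jacobian of
$({\bf k},{\bf U})$ and the determinants of the two Gram matrices
\begin{equation}\label{gram}
\langle\Phi_{\theta^\alpha},\Phi_{\theta^\beta}\rangle,\qquad
\sum_\gamma\omega^{\alpha\gamma}\omega^{\beta\gamma}.
\end{equation}
The regular points are those where $\Delta\neq0$, so in an analytic family
they are dense. We call a function \emph{meromorphic} if in every chart it
becomes analytic after multiplication by a power of $\Delta$. Since $\cP$ is
connected, a meromorphic function that vanishes on a non-empty open set
vanishes at all regular points.

We introduce the linearized operators and two finite-dimensional spaces,
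$$L^\gamma=\omega^{\alpha\gamma}\partial_{\theta^\alpha}-(F^{\gamma})',\qquad
Z={\rm Span}\{\zeta^\gamma\},\qquad Z_0=Z\cap\ker B .$$

\begin{lemma}\label{ident}
At every point of $\cP$,
\begin{equation}\label{L}
L^\gamma L^\rho=L^\rho L^\gamma,\qquad
L^\gamma B=-B L^{\gamma\dagger},\qquad
L^{\gamma\dagger}\zeta^\rho=0 .
\end{equation}
At a regular point, in addition,
\begin{equation}\label{Z}
\langle\zeta^\gamma,\Phi_{U^\rho}\rangle=\delta^\gamma_\rho,\quad
BZ={\rm Span}\{\Phi_{\theta^\alpha}\},\quad \dim Z_0=s,\quad
L^\gamma\Phi_{U^\rho}\in BZ .
\end{equation}
\end{lemma}

\begin{proof}
Put $T^\gamma=\omega^{\alpha\gamma}\partial_{\theta^\alpha}$. By
(\ref{tori}), the derivative of a local operator in the direction $F^\gamma$
equals, on $\Phi$, its commutator with $T^\gamma$. Hence the linearization of
the identity $(F^\gamma)'F^\rho=(F^\rho)'F^\gamma$ reads
$$[T^\rho,(F^\gamma)']+(F^\gamma)'(F^\rho)'
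=[T^\gamma,(F^\rho)']+(F^\rho)'(F^\gamma)' .$$
This is the first relation in (\ref{L}). The second follows from
(\ref{jac2}) and $B'(F^\gamma)=[T^\gamma,B]$. The third is (\ref{grad}) for
$\{I^\rho,I^\gamma\}=0$, because $R^\rho F^\gamma=T^\gamma\zeta^\rho$.

Differentiating $U^\gamma=\langle P^\gamma\rangle$ at fixed $\bf k$ gives the
first relation in (\ref{Z}), so $\dim Z=m+s$. The next two follow from
(\ref{tori}) and regularity. Finally, the derivative of (\ref{tori}) with
respect to $U^\rho$ is
$L^\gamma\Phi_{U^\rho}=-\omega^{\alpha\gamma}_{U^\rho}\Phi_{\theta^\alpha}$.
\end{proof}

Take a combination $I^*=h_\gamma I^\gamma$ with constant coefficients, and put
$L=h_\gamma L^\gamma$ and $\omega^{\alpha*}=h_\gamma\omega^{\alpha\gamma}$.
Consider the maps
\begin{equation}\label{complex}
\cF\xrightarrow{\ \cD_0\ }\cF\oplus\cF\xrightarrow{\ \cD_1\ }\cF,\qquad
\cD_0\beta=(B\beta,L^\dagger\beta),\quad \cD_1(v,\chi)=Lv+B\chi .
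\end{equation}
By (\ref{L}) we have $\cD_1\cD_0=0$.

\begin{definition}
A point $p_0\in\cP$, regular or not, is non-resonant if for some $I^*$ we
have at $p_0$
\begin{equation}\label{bounds}
\dim\,(\ker\cD_1/\im\cD_0)\leq 2s,\qquad \dim\,(\cF/\im\cD_1)\leq s .
\end{equation}
\end{definition}

The choice $I^*=0$ shows that a point is non-resonant if the kernel and the
cokernel of $B$ on $\cF$ both have dimension at most $s$. The next lemma makes
a different choice, which needs almost no information about $B$. It is borrowed
from the energy--Casimir method of stability theory \cite{HMRW}, where one
also combines integrals so that an equilibrium becomes a critical point.

A vector $\bm\omega\in\mathbb R^m$ is called Diophantine if
$|\bm\nu\cdot\bm\omega|\geq C|\bm\nu|^{-N}$ for some $C,N>0$ and all non-zero
$\bm\nu\in\mathbb Z^m$. Almost every vector is Diophantine, and for $m=1$
every non-zero number is. We denote by $B_0(\varphi_0)$ the $n\times n$
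matrix by which $B$ acts on constant vectors at a constant state $\varphi_0$.

\begin{lemma}\label{const}
Suppose that $\Phi(\bm\theta,p_0)\equiv\varphi_0$ is constant, and that

1) $\dim\ker B_0(\varphi_0)\leq s$;

2) for some $I^*$ with $\delta I^*(\varphi_0)=0$ the vector
$\bm\omega^*(p_0)$ is Diophantine.

\noindent Then $p_0$ is non-resonant.
\end{lemma}

\begin{proof}
Put $T=\omega^{\alpha*}\partial_{\theta^\alpha}$ and $R=(\delta I^*)'$. Since
$\delta I^*=0$, formula (\ref{lin}) gives
$$L=T-BR,\qquad L^\dagger=-T+RB,\qquad \cD_1(v,\chi)=Tv+B(\chi-Rv).$$
All these operators have constant coefficients. So $T$ commutes with $B$, and
(\ref{complex}) splits into a part on functions of zero mean and a part on
constants.

On smooth functions of zero mean $T$ is invertible, by the Diophantine
condition. The map $\cD_1$ is onto there, since $\cD_1(v,Rv)=Tv$. If
$\cD_1(v,\chi)=0$, put $\beta=-T^{-1}(\chi-Rv)$. Then $B\beta=v$ and
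$L^\dagger\beta=\chi$. Thus this part contributes nothing to (\ref{bounds}).

On constants $T=0$. Let $s_0=\dim\ker B_0(\varphi_0)$. We have
$\ker\cD_0=\ker B_0$ and $\im\cD_1=\im B_0$, so both maps have rank $n-s_0$.
The dimensions in (\ref{bounds}) are therefore $2s_0$ and $s_0$.
\end{proof}

Now let $\Lambda$ be analytic and fix a chart around $p_0$. A line
$p=p_0+\tau p_1$ will be called \emph{admissible} if $\Delta$ does not vanish
identically on it. The admissible directions $p_1$ are dense. On such a line
every meromorphic function has a Laurent expansion in $\tau$ with a finite
principal part.

We regard these expansions as elements of the field
$\mathbb K=\mathbb R((\tau))$ of formal Laurent series, or of the
$\mathbb K$-space $\cF((\tau))$. The operators $B$ and $L^\gamma$ act on this
space through their Taylor series. The pairing $\langle\,,\rangle$ extends to
a non-degenerate $\mathbb K$-bilinear form on it. Since $\Delta\neq0$ in
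$\mathbb K$, all relations (\ref{L}) and (\ref{Z}) hold over $\mathbb K$.

\begin{lemma}\label{formal}
Let $p_0$ be a non-resonant point of an analytic family. On every admissible
line through $p_0$ the following statements hold in $\cF((\tau))$.

1) If $v\perp Z_0$, then $v=L\Psi+B\beta$ for some $\Psi$ and $\beta$.

2) If $B\kappa=0$ and $L^\dagger\kappa=0$, then $\kappa\in Z_0$.

3) If $v\perp Z_0$ and $Lv\in\im B$, then $v\in\im B$.
\end{lemma}

\begin{proof}
We first show, by the usual semicontinuity argument, that (\ref{bounds})
holds over $\mathbb K$. Write (\ref{complex}) as a complex
$C^0\to C^1\to C^2\to0$ whose differential $\cD(\tau)$ is a power series in
$\tau$. Fix $i=1$ or $i=2$. The constant terms of the cocycles in
$C^i[[\tau]]$ define a subspace of the $i$-th cohomology at $p_0$. Choose
cocycles $y_1,\dots,y_r$ whose constant terms represent a basis of this
subspace. Then $r\leq2s$ for $i=1$, and $r\leq s$ for $i=2$.

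Every cocycle $y\in C^i[[\tau]]$ can be written as
$$y=c_1y_1+\dots+c_ry_r+\cD(\tau)u+\tau\tilde y,$$
with real $c_1,\dots,c_r$ and $u\in C^{i-1}$. The series $\tilde y$ is again
a cocycle. Iteration gives the same representation without the last term, now
with formal power series $c_1,\dots,c_r,u$. Hence $y_1,\dots,y_r$ span the
cohomology over $\mathbb K$.

By (\ref{L}) the image of $\cD_1$ lies in $Z_0^\perp$. This space has
codimension $s$, so (\ref{bounds}) gives $\im\cD_1=Z_0^\perp$. This is 1). A
covector $\kappa$ as in 2) is orthogonal to $\im\cD_1=Z_0^\perp$, and
therefore lies in $Z_0$.

For 3), consider the map
$$\pi:\ \ker\cD_1/\im\cD_0\ \longrightarrow\ Z_0^*,\qquad
(v,\chi)\mapsto\langle\,\cdot\,,v\rangle .$$
By (\ref{Z}) each $\Phi_{U^\rho}$ is the first component of an element of
$\ker\cD_1$. Hence $\pi$ is onto, and $\dim\ker\pi\leq s$.

The classes of the pairs $(0,z)$ with $z\in Z_0$ lie in $\ker\pi$. Suppose
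that $(0,z)=\cD_0\beta$. Then $B\beta=0$, and
$\langle z,\Phi_{U^\rho}\rangle=\langle\beta,L\Phi_{U^\rho}\rangle=0$ because
$L\Phi_{U^\rho}\in\im B$. By (\ref{Z}) this forces $z=0$. So these classes
form a space of dimension $s$, which must be all of $\ker\pi$.

If $v$ is as in 3), then some pair $(v,\chi)$ represents an element of
$\ker\pi$. Thus $(v,\chi)=(0,z)+\cD_0\beta$, and $v=B\beta$.
\end{proof}

The series in Lemma \ref{formal} may diverge. This will do no harm, since we
use them only to show that certain convergent series are zero.

\section{The Whitham system and the averaged bracket.}

Let $H=\int P_H\,d^dx$ be a local Hamiltonian that commutes with all the
$I^\gamma$ and whose flow acts on $\Lambda$ by phase shifts,
$B\,\delta H=\omega^\alpha\Phi_{\theta^\alpha}$. Along this flow
$P^\gamma_t=\partial_{x^j}Q^{\gamma j}$ for some local currents
$Q^{\gamma j}$.

In Whitham's method \cite{Whitham} the parameters of the wave depend on
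${\bf X}=\epsilon{\bf x}$ and $T=\epsilon t$. The phases are
$S^\alpha({\bf X},T)/\epsilon$, so that $k^\alpha_j=S^\alpha_{X^j}$. We take
the Whitham system in the form of averaged conservation laws,
\begin{equation}\label{whitham}
S^\alpha_T=\omega^\alpha({\bf S}_{\bf X},{\bf U}),\qquad
U^\gamma_T=\partial_{X^j}\langle Q^{\gamma j}\rangle .
\end{equation}
Its relation to the other forms is discussed in
\cite[Lemma 3.1]{MinimalSet}. The values of $({\bf S}_{\bf X},{\bf U})$ are
always taken in a coordinate patch of regular points.

The brackets of the densities have the form
\begin{equation}\label{dens}
\{P^\gamma({\bf x}),P^\rho({\bf y})\}=
\sum_l A^{\gamma\rho}_l\,\partial_{\bf x}^{\,l}\delta({\bf x}-{\bf y}),
\qquad A^{\gamma\rho}_0=\partial_{x^j}Q^{\gamma\rho j}.
\end{equation}
Let $A^{\gamma\rho j}$ be the coefficient of $\partial_{x^j}\delta$ in this
sum. The averaged bracket is
\begin{equation}\label{av}
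\begin{aligned}
\{S^\alpha({\bf X}),S^\beta({\bf Y})\}_\AV&=0,\\
\{S^\alpha({\bf X}),U^\gamma({\bf Y})\}_\AV&=
\omega^{\alpha\gamma}\,\delta({\bf X}-{\bf Y}),\\
\{U^\gamma({\bf X}),U^\rho({\bf Y})\}_\AV&=
\langle A^{\gamma\rho j}\rangle\,\delta_{X^j}({\bf X}-{\bf Y})
+\langle Q^{\gamma\rho j}\rangle_{X^j}\,\delta({\bf X}-{\bf Y}),
\end{aligned}
\end{equation}
with all coefficients evaluated at $\bf X$.

The averaging of Poisson brackets was proposed by Dubrovin and Novikov
\cite{DN83,DN89} for $d=1$ and a full set of $2m+s$ integrals. Maltsev and
Pavlov \cite{MalPav} showed that it agrees with Whitham's averaging of the
Lagrangian when the latter is available. Maltsev proved the Jacobi identity
under regularity assumptions in \cite{Izv}, and dealt with multi-phase
resonances in \cite{Sigma}. The form (\ref{av}) for $d\geq1$ comes from
\cite{JMP,MinimalSet}. Pseudo-phases and canonical forms are treated in
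\cite{Pseudo,Canon}, and \cite{Survey} is a survey.

The closest result to ours is \cite[Theorem 4.1]{MinimalSet}. It states that
(\ref{av}) is a Poisson bracket for a smooth family of regular points under
two further assumptions.

\smallskip
(A) On every solution of the family, the solutions of $B\kappa=0$ that are
quasiperiodic with the same wave numbers form an $s$-dimensional subspace of
$Z$.

(B) For a dense set of parameters with generic wave numbers, certain systems
$B\beta=v$ have solutions in $\cF$.

\smallskip\noindent
The right-hand sides in (B) will reappear in the next chapter.

The zero-amplitude limit of a Hamiltonian Whitham system was analysed by
Benzoni-Gavage, Mietka and Rodrigues \cite{BGMR} for $m=d=1$ and operators
$B$ with constant coefficients. There the averaged bracket is known
explicitly, and the limit is the object of study. We argue in the opposite
direction, from the limit to finite amplitudes. Testing an analytic family at
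zero amplitude is a familiar step in KAM theory for PDE's \cite{Kuksin}, where
it serves to prove that a frequency map is non-degenerate.

\section{The Jacobi identity for the averaged bracket.}

We first express the defect of the Jacobi identity for (\ref{av}) through the
first discrepancies of the modulated flows (Lemma \ref{defect}). This step
holds for every family. We then give an algebraic condition under which the
defect vanishes, and verify it by means of Lemma \ref{formal}.

The two-scale fields used below, and the cancellation in Lemma \ref{cancel}
for $\Psi=0$, follow the ideas of \cite{Sigma,MinimalSet}. We do not
introduce constraints. The calculation is arranged instead like the pull-back
of a Dirac structure \cite{Courant}, and it uses no assumption on the kernel
of $B$.

Fix slow fields ${\bf S}({\bf X})$, ${\bf U}({\bf X})$, and consider functions
of $(\bm\theta,{\bf X})$. From now on local expressions are formed with the
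commuting derivatives
$$D_j=S^\alpha_{X^j}\,\partial_{\theta^\alpha}+\epsilon\,\partial_{X^j}$$
in place of $\partial_{x^j}$, and we use the pairing
$(\chi,\psi)=\int\langle\chi,\psi\rangle\,d^dX$. For $\epsilon\neq0$ the
substitution $\psi\mapsto\psi(\bm\theta+{\bf S}(\epsilon{\bf x})/\epsilon,\,
\epsilon{\bf x})$ turns $D_j$ into $\partial_{x^j}$. Hence
(\ref{lin})--(\ref{jac2}) remain valid. All expressions are smooth in
$\epsilon$, and at $\epsilon=0$ they reduce, for each $\bf X$, to those of
Chapter 2. Unless stated otherwise they are evaluated on
$\Phi=\Phi(\bm\theta,{\bf S}_{\bf X},{\bf U})$.

For an evolutionary vector field $W$ on the space of slow fields put
$$\nabla_W=W(S^\alpha)\,\partial_{\theta^\alpha}+\epsilon\,W .$$
This derivation acts on functions of $\bm\theta$, $\bf X$ and the slow fields.
Direct calculation gives
\begin{equation}\label{nabla}
\begin{gathered}
{}[\nabla_W,D_j]=0,\qquad [\nabla_V,\nabla_W]=\epsilon\nabla_{[V,W]},\\
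\epsilon\,W(\chi,\psi)=(\nabla_W\chi,\psi)+(\chi,\nabla_W\psi).
\end{gathered}
\end{equation}
In particular $\nabla_WF=F'\,\nabla_W\Phi$ for every local expression $F$.

The letters $a,b,c$ will label collections of compactly supported test
functions $(f^a_\alpha({\bf X}),q^a_\gamma({\bf X}))$. Put
$$G_a=\int\big(f^a_\alpha S^\alpha+q^a_\gamma U^\gamma\big)\,d^dX,\qquad
V_a=\{\,\cdot\,,G_a\}_\AV,\qquad \nabla_a=\nabla_{V_a}.$$
Then $V_a(S^\alpha)=q^a_\gamma\omega^{\alpha\gamma}$. The Jacobi identity needs
to be checked only on linear functionals, so it is equivalent to the
vanishing of
$${\rm Jac}_{abc}=\cyc V_a\{G_b,G_c\}_\AV .$$

On arbitrary fields $\varphi(\bm\theta,{\bf X})$ consider the functionals
$J_a=\int q^a_\gamma\langle P^\gamma\rangle\,d^dX$, with
$F_a=B\,\delta J_a$ and $R_a=(\delta J_a)'$. Integrating the term
$A_0^{\gamma\rho}$ of (\ref{dens}) by parts, we get
$\{J_a,J_b\}=\epsilon K_{ab}$, where $K_{ab}$ is the local functional
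$$K_{ab}=\int\Big\langle q^a_\gamma A^{\gamma\rho j}\,\partial_{X^j}q^b_\rho
-Q^{\gamma\rho j}\,\partial_{X^j}(q^a_\gamma q^b_\rho)
+O(\epsilon)\Big\rangle\,d^dX .$$
Its value on $\Phi$ at $\epsilon=0$ is given by the last line of (\ref{av}).
We denote by $\kappa_{ab}$ the value of $\delta K_{ab}$ on $\Phi$ at
$\epsilon=0$. At $\epsilon=0$ we also have
\begin{equation}\label{zero}
\delta J_a=q^a_\gamma\zeta^\gamma,\qquad F_a=\nabla_a\Phi,\qquad
\nabla_a-F_a'=q^a_\gamma L^\gamma=:L_a .
\end{equation}

Let $\eta_a$ be the linear combination of the $\Phi_{\theta^\beta}$ for which
$\langle\eta_a,\Phi_{\theta^\alpha}\rangle=f^a_\alpha$, and put
$\xi_a=\delta J_a+\epsilon\eta_a$. We have
$(\delta J_a,\nabla_W\Phi)=\epsilon W(J_a[\Phi])$ and
$J_a[\Phi]=\int q^a_\gamma U^\gamma d^dX+O(\epsilon)$. Together with
(\ref{zero}) and the choice of $\eta_a$, this gives
\begin{equation}\label{lift}
\begin{aligned}
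(\xi_a,\nabla_W\Phi)&=\epsilon\,W(G_a)+O(\epsilon^2),\\
(\xi_a,B\xi_b)&=\epsilon\,\{G_a,G_b\}_\AV+O(\epsilon^2).
\end{aligned}
\end{equation}
The second relation shows that (\ref{av}) is skew-symmetric. The remainders
are local functionals of the slow fields, smooth in $\epsilon$, so they keep
their order when a vector field $V_c$ is applied.

By (\ref{zero}) we can define the discrepancy $v_a$ through
\begin{equation}\label{discr}
r_a:=B\xi_a-\nabla_a\Phi=\epsilon\,v_a+O(\epsilon^2).
\end{equation}
In the following lemma $B$ and $L_a$ are taken at $\epsilon=0$. Thus
(\ref{i})--(\ref{iii}) are relations on $\mathbb T^m$ at each $\bf X$.

\begin{lemma}\label{defect}
For every family $\Lambda$ there are covectors
$\vartheta_{ab}=-\vartheta_{ba}$ such that
\begin{gather}
\langle\zeta^\gamma,v_a\rangle=0, \label{i}\\
L_av_b-L_bv_a=B\vartheta_{ab}, \label{ii}\\
\cyc L_a^\dagger\vartheta_{bc}=0, \label{iii}\\
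{\rm Jac}_{abc}=\int\Gamma_{abc}\,d^dX,\qquad
\Gamma_{abc}=\cyc\langle\vartheta_{ab},v_c\rangle . \label{iv}
\end{gather}
The functions $v_a$ and $\vartheta_{ab}$ are polynomials in the
$\bf X$-derivatives of $({\bf k},{\bf U})$ and in the jets of the test
functions. Their coefficients are smooth in $(\bm\theta,p)$ at regular points,
and meromorphic if $\Lambda$ is analytic.
\end{lemma}

\begin{proof}
By (\ref{lift}), $(\xi_b,r_a)=O(\epsilon^2)$. Hence
$\int q^b_\gamma\langle\zeta^\gamma,v_a\rangle\,d^dX=0$ for all $q^b$, which is
(\ref{i}).

Put $r^0_a=F_a-\nabla_a\Phi=\epsilon(v_a-B\eta_a)+O(\epsilon^2)$. Then
$\nabla_aF_b=F_b'(F_a-r_a^0)$. From (\ref{nabla}) and (\ref{jac2}) we obtain
\begin{align*}
(\nabla_a-F_a')r_b^0-(\nabla_b-F_b')r_a^0
&=F_b'F_a-F_a'F_b-\epsilon\nabla_{[V_a,V_b]}\Phi\\
&=-\epsilon\,B\,\delta K_{ab}-\epsilon\nabla_{[V_a,V_b]}\Phi .
\end{align*}
At $\epsilon=0$ the function $\nabla_{[V_a,V_b]}\Phi$ is a combination of the
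$\Phi_{\theta^\alpha}$. Using the inverse of the second matrix in
(\ref{gram}), we write it as $Bz_{ab}$ with $z_{ab}=-z_{ba}\in Z$. Since
$L_aB=-BL_a^\dagger$, the terms of order $\epsilon$ give (\ref{ii}) with
\begin{equation}\label{theta}
\vartheta_{ab}=-\kappa_{ab}-z_{ab}-L_a^\dagger\eta_b+L_b^\dagger\eta_a .
\end{equation}

The identity $\cyc\{K_{bc},J_a\}=0$ holds on all fields $\varphi$. By
(\ref{grad}) its variational derivative is
$$\cyc\big((\delta K_{bc})'F_a+F_a'^{\dagger}\,\delta K_{bc}\big)=0 .$$
On $\Phi$ at $\epsilon=0$ the first term equals
$q^a_\gamma\omega^{\alpha\gamma}\partial_{\theta^\alpha}\kappa_{bc}$, so
$\cyc L_a^\dagger\kappa_{bc}=0$. The operators $L_a^\dagger$ commute and
annihilate $Z$, and (\ref{iii}) follows.

To prove (\ref{iv}), we compute $\Sigma=\cyc\epsilon V_a(\xi_b,B\xi_c)$ in two
ways. By (\ref{lift}), $\Sigma=\epsilon^2\,{\rm Jac}_{abc}+O(\epsilon^3)$. By
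(\ref{nabla}) and the skew-symmetry of $B$,
$$\Sigma=\cyc\Big((\nabla_a\xi_b-\nabla_b\xi_a,\,B\xi_c)
+([\xi_a,\xi_b],\,\nabla_c\Phi)\Big).$$
Substitute $B\xi_c=\nabla_c\Phi+r_c$ in the first term and
$\nabla_c\Phi=B\xi_c-r_c$ in the second. With (\ref{jac1}) this gives
\begin{equation}\label{sigma}
\Sigma=\cyc\Big((\nabla_a\xi_b,\nabla_c\Phi)-(\nabla_c\xi_b,\nabla_a\Phi)\Big)
+\cyc(\Theta_{ab},r_c),
\end{equation}
where $\Theta_{ab}=\nabla_a\xi_b-\nabla_b\xi_a-[\xi_a,\xi_b]$. By
(\ref{nabla}), each term of the first sum equals
$$\epsilon V_a(\xi_b,\nabla_c\Phi)-\epsilon V_c(\xi_b,\nabla_a\Phi)
-\epsilon(\xi_b,\nabla_{[V_a,V_c]}\Phi).$$
By (\ref{lift}) this is
$\epsilon^2(V_aV_c-V_cV_a-[V_a,V_c])G_b+O(\epsilon^3)=O(\epsilon^3)$.

For the second sum we use
$\nabla_a\delta J_b=R_b(F_a+\epsilon B\eta_a-r_a)$, and find
\begin{align*}
\Theta_{ab}={}&\big(R_bF_a-R_aF_b-[\delta J_a,\delta J_b]\big)
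+R_ar_b-R_br_a\\
&+\epsilon\big(\nabla_a\eta_b+[\eta_b,\delta J_a]-R_aB\eta_b\big)\\
&-\epsilon\big(\nabla_b\eta_a+[\eta_a,\delta J_b]-R_bB\eta_a\big)
+O(\epsilon^2).
\end{align*}
The first parenthesis is $-\epsilon\,\delta K_{ab}$ by (\ref{grad}). By
(\ref{lin}), the other two equal $-L_a^\dagger\eta_b$ and
$-L_b^\dagger\eta_a$ at $\epsilon=0$. Therefore
$$\Theta_{ab}=\epsilon\,(\vartheta_{ab}+z_{ab}+R_av_b-R_bv_a)
+O(\epsilon^2).$$
Here $\langle z_{ab},v_c\rangle=0$ by (\ref{i}), and
$\cyc\langle R_av_b-R_bv_a,v_c\rangle=0$ because the $R_a$ are symmetric. The
coefficient of $\epsilon^2$ in (\ref{sigma}) now gives (\ref{iv}).

All the quantities above are Taylor coefficients in $\epsilon$ of expressions
built from $B$, $P^\gamma$, $\Phi$ and $\omega^{\alpha\gamma}$. The operations
used are sums, products, averaging, differentiation in
$(\bm\theta,{\bf k},{\bf U})$, and inversion of the matrices (\ref{gram}).
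This proves the last assertion.
\end{proof}

The next lemma is pure linear algebra. It holds in $\cF$ at a regular point,
and equally in $\cF((\tau))$ on an admissible line.

\begin{lemma}\label{cancel}
Suppose that there is one function $\Psi$ such that
\begin{equation}\label{crit}
v_e-L_e\Psi\in\im B\qquad\text{for }e=a,b,c .
\end{equation}
Then $\Gamma_{abc}=0$.
\end{lemma}

\begin{proof}
Write $v_e=L_e\Psi+B\beta_e$. By (\ref{iii}), $\Psi$ does not contribute to
$\Gamma_{abc}$. Since the $L_e$ commute, (\ref{ii}) becomes
$B\vartheta_{ab}=L_aB\beta_b-L_bB\beta_a$. Hence
$$\Gamma_{abc}=-\cyc\langle B\vartheta_{ab},\beta_c\rangle
=\cyc\big(\langle L_aB\beta_c,\beta_b\rangle
-\langle L_aB\beta_b,\beta_c\rangle\big).$$
This is zero, because $(L_aB)^\dagger=-BL_a^\dagger=L_aB$.
\end{proof}

\begin{theorem}\label{smooth}
Let $\Lambda$ be a smooth family with a minimal set of integrals. Suppose
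that (\ref{crit}) can be satisfied in $\cF$ on a dense set of regular points,
for all values of the derivatives of the slow fields and all test functions.
Then (\ref{av}) is a Poisson bracket.
\end{theorem}

\begin{proof}
The coefficients of the polynomial $\Gamma_{abc}$ are continuous, and they
vanish on a dense set by Lemma \ref{cancel}. Now apply (\ref{iv}).
\end{proof}

Theorem \ref{smooth} contains \cite[Theorem 4.1]{MinimalSet}. Indeed, the
functionals that represent $G_a$ in that paper have gradients
$\xi_a+O(\epsilon)$. The right-hand sides in assumption (B) are, up to sign,
the terms of order $\epsilon$ in their brackets with the constraint
$\varphi-\Phi$. These terms differ from $v_a$ by an element of $\im B$ and a
combination of the $\Phi_{\theta^\alpha}$, and the latter also lies in
$\im B$. So (B) gives (\ref{crit}) with $\Psi=0$, and (A) is not needed.

The additional freedom in $\Psi$ lets us reach the degenerate operators.

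\begin{theorem}\label{onepoint}
Let $\Lambda$ be an analytic family with a minimal set of integrals. If $\cP$
contains one non-resonant point, then (\ref{av}) is a Poisson bracket on the
whole set of regular points.
\end{theorem}

\begin{proof}
Let $p_0$ be non-resonant for $I^*=h_\gamma I^\gamma$. Fix numerical values of
the derivatives of the slow fields and of the jets of the test functions
$a,b,c$. Add a fourth jet, labelled $*$, with $f^*\equiv0$ and
$q^*_\gamma\equiv h_\gamma$, so that $L_*=L$. All the quantities in Lemma
\ref{defect} become meromorphic functions of $p$. Expand them on an admissible
line through $p_0$. Relations (\ref{i})--(\ref{iii}) then hold in
$\cF((\tau))$.

By (\ref{i}) and part 1) of Lemma \ref{formal}, $v_*=L\Psi+B\beta$ for some
series $\Psi$ and $\beta$. For $e=a,b,c$, relations (\ref{ii}) and (\ref{L})
give
$$L(v_e-L_e\Psi)=L_e(v_*-L\Psi)+B\vartheta_{*e}
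=B(\vartheta_{*e}-L_e^\dagger\beta).$$
Also $v_e-L_e\Psi\perp Z$, by (\ref{i}) and (\ref{L}). Part 3) of Lemma
\ref{formal} now gives (\ref{crit}). By Lemma \ref{cancel}, the Laurent series
of $\Gamma_{abc}$ on the line is zero.

For some $N$ the function $\Delta^N\Gamma_{abc}$ is analytic near $p_0$. It
vanishes on a dense set of lines through $p_0$, and hence in a neighbourhood
of $p_0$. Being meromorphic, $\Gamma_{abc}$ vanishes at all regular points.
The theorem follows from (\ref{iv}).
\end{proof}

Theorem \ref{onepoint} and Lemma \ref{const} together give the main result.

\begin{theorem}\label{main}
Let (\ref{bracket}) be any local Poisson bracket with analytic coefficients in
$\mathbb R^d$. Let $\Lambda$ be an analytic family of $m$-phase solutions with
a minimal set of integrals $I^1,\dots,I^{m+s}$. Suppose that at some point
$p_0$ the solution is a constant $\varphi_0$, and that

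1) $\dim\ker B_0(\varphi_0)\leq s$;

2) some combination $I^*=h_\gamma I^\gamma$ with $\delta I^*(\varphi_0)=0$ has
a Diophantine frequency vector at $p_0$.

\noindent Then (\ref{av}) is a Poisson bracket on the whole set of regular
points of $\Lambda$.
\end{theorem}

Under condition 1) there are many combinations with
$\delta I^*(\varphi_0)=0$. By (\ref{tori}) the $m+s$ constant vectors
$\zeta^\gamma$ lie in $\ker B_0(\varphi_0)$, so these combinations form a space
of dimension at least $m$.

Usually $\Lambda$ contains $\varphi_0$ for all wave numbers in some ball, and
there
\begin{equation}\label{disp}
\omega^{\alpha*}=\Omega_\alpha(k^\alpha_1,\dots,k^\alpha_d),
\end{equation}
where $\Omega_\alpha$ is a branch of the dispersion relation of the linearized
flow of $I^*$. If none of the $\Omega_\alpha$ is constant, the values of
$\bm\omega^*$ cover an open set. Then 2) holds for a suitable $p_0$, and no
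arithmetic has to be checked.

It remains to show that (\ref{av}) is a Hamiltonian structure of
(\ref{whitham}), and to compare different choices of the integrals. The
corresponding Theorems 4.2 and 4.3 of \cite{MinimalSet} rely on (A).

\begin{theorem}\label{ham}
Let the assumptions of Theorem \ref{onepoint} or Theorem \ref{main} hold.

1) If $P_H$ is analytic, then the Whitham system (\ref{whitham}) is
Hamiltonian with respect to (\ref{av}), with the Hamiltonian
$\int\langle P_H\rangle\,d^dX$.

2) Let $\tilde I^\gamma$ be another minimal set of integrals for $\Lambda$,
with analytic densities, which commute with $I^*$. Then the two averaged
brackets coincide at the points that are regular for both sets.
\end{theorem}

\begin{proof}
Let $I^0=\int P^0\,d^dx$ be $H$ or one of the $\tilde I^\gamma$. Put
$\zeta^0=\delta I^0$ and $U^0=\langle P^0\rangle$, and write
$B\zeta^0=\omega^{\alpha0}\Phi_{\theta^\alpha}$. As in Lemma \ref{ident},
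$L^\dagger\zeta^0=0$. On an admissible line choose $z\in Z$ with
$Bz=B\zeta^0$. Part 2) of Lemma \ref{formal} gives $\zeta^0-z\in Z_0$, so
$\zeta^0\in Z$. By (\ref{Z}) this means that
\begin{equation}\label{inZ}
\zeta^0=\frac{\partial U^0}{\partial U^\gamma}\,\zeta^\gamma .
\end{equation}
Both sides are meromorphic, so (\ref{inZ}) holds at all regular points.

Let $g({\bf X})$ be a test function. Put $G^0=\int gU^0\,d^dX$ and
$J^0=\int g\langle P^0\rangle\,d^dX$. Applying $B$ to (\ref{inZ}), we get
\begin{equation}\label{S0}
\{S^\alpha({\bf X}),G^0\}_\AV=g\,\omega^{\alpha0}.
\end{equation}
For $f^b=0$, relations (\ref{discr}), (\ref{i}) and (\ref{inZ}) give
\begin{equation}\label{U0}
\{J^0,J_b\}=(\delta J^0,\nabla_b\Phi)+(\delta J^0,r_b)
=\epsilon\,\{G^0,G_b\}_\AV+O(\epsilon^2).
\end{equation}

Take $I^0=H$, and $g=1$ near the support of $q^b$. The left-hand side of
(\ref{U0}) is then
$-\epsilon\int q^b_\gamma\,\partial_{X^j}\langle Q^{\gamma j}\rangle\,d^dX
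+O(\epsilon^2)$. Together with (\ref{S0}) this proves 1).

For 2), formula (\ref{inZ}) shows that the two sets have the same space $Z$.
The derivation of (\ref{S0}) and (\ref{U0}) used only the inclusion
$\zeta^0\in Z$, so it also applies with the two sets exchanged. Hence the two
brackets agree on the pairs $(S,S)$, $(S,U)$, $(\tilde U,S)$ and
$(\tilde U,U)$. Both $({\bf S},{\bf U})$ and $({\bf S},\tilde{\bf U})$ are
coordinate systems on the space of slow fields, so the brackets are equal.
\end{proof}

The Jacobi identity for $S^\alpha$, $S^\beta$, $U^\gamma$ says that the vector
fields $\omega^{\alpha\gamma}\partial/\partial U^\gamma$ commute. Under our
assumptions, therefore, the relations
$\{\theta_0^\alpha,U^\gamma\}=\omega^{\alpha\gamma}$, with all other brackets
zero, also define a Poisson bracket. This is the finite-dimensional bracket of
\cite[Theorem 2.3]{MinimalSet}.

\section{Illustrations: KdV, capillary fluids and two counterexamples.}

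\paragraph{The KdV equation.}
The conclusion is known in this case \cite{DN89,Sigma}. We include it to show
how the hypotheses are checked for an arbitrary number of phases. The equation
$\varphi_t=\varphi\varphi_x-\varphi_{xxx}$ has the Hamiltonian operators
$$\partial_x\qquad\text{and}\qquad
-\partial_x^3+\tfrac23\varphi\,\partial_x+\tfrac13\varphi_x .$$
Its first $m+1$ integrals form a minimal set for the $m$-gap solutions, with
$s=1$. For the first operator see \cite[Chapter 2]{MinimalSet}. For the second
this then follows from the Lenard recursion.

Let the spectrum of $-\partial_x^2+\varphi/6$ start at $E_0$ and have gaps with
end points $\lambda_\alpha\pm\sigma_\alpha$. Write the points of the auxiliary
spectrum as $\lambda_\alpha+\sigma_\alpha\cos\psi_\alpha$. The trace formula
reads $\varphi/6=E_0-2\sum\sigma_\alpha\cos\psi_\alpha$, and the Abel map
$\bm\psi\mapsto\bm\theta$ linearizes the flows \cite{DMN}. In the variables
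$\psi_\alpha$ the normalized holomorphic differentials are analytic in
$(E_0,\bm\lambda,\bm\sigma)$, including at $\sigma_\alpha=0$. So we obtain an
analytic family. At $\bm\sigma=0$ it contains the constant $\varphi_0=6E_0$,
with $k^\alpha=2\sqrt{\lambda_\alpha-E_0}$.

Condition 1) of Theorem \ref{main} holds because $n=s=1$. For
$I^*=\int(\varphi^2/2-\varphi_0\varphi)\,dx$ the functions (\ref{disp}) are $k$
for the first operator and $k^3+\frac23\varphi_0k$ for the second. They are not
constant, so the theorem applies to both brackets.

\paragraph{Capillary fluids.}
Let $d\geq2$, and let the fields be the density $\rho>0$ and the momentum
$\bm\mu=\rho{\bf u}$. The Hamiltonian operator of a compressible fluid sends a
covector $(\kappa,{\bf w})$ to
\begin{equation}\label{fluid}
\rho_t=-\partial_j(\rho w^j),\qquad
\mu_{i,t}=-\rho\,\partial_i\kappa-\partial_j(\mu_iw^j)-\mu_j\,\partial_iw^j .
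\end{equation}
The Euler--Korteweg system has the Hamiltonian
$$H=\int\Big(\frac{|\bm\mu|^2}{2\rho}+e(\rho)
+\frac12K(\rho)\,|\nabla\rho|^2\Big)\,d^dx .$$
We assume that $e$ and $K$ are analytic, with $e_{\rho\rho}\geq0$ and $K>0$.
The integrals are the mass, the $d$ components of the momentum, and $H$. Thus
$m=1$ and $s=d+1=n$, and condition 1) holds automatically.

Plane waves with ${\bf k}\neq0$ have the form
$$\rho=\rho(\theta),\qquad \bm\mu=\rho\,{\bf v}+c\,{\bf k}/|{\bf k}|,\qquad
\omega=-{\bf k}\cdot{\bf v},$$
where $\bf v$ and $c$ are constants and
$$\frac{c^2}{2\rho^2}+e_\rho
-|{\bf k}|^2\Big(K\rho_{\theta\theta}+\frac12K_\rho\,\rho_\theta^2\Big)
={\rm const}.$$
We solve this equation by the standard bifurcation argument \cite{CR}. Put
$\rho=\bar\rho+\sigma(\cos\theta+y)$, where $y(\theta)$ is even and has no
harmonics of order $0$ or $1$. Subtract the mean from the equation and divide
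by $\sigma$. At $\sigma=0$ there is the solution
$$y=0,\qquad c^2=c_0^2=\bar\rho^{\,3}\,(e_{\rho\rho}+K|{\bf k}|^2),$$
with coefficients taken at $\bar\rho$. The linearization in $(c,y)$ is
$$(\dot c,\dot y)\ \mapsto\ -2c_0\,\bar\rho^{\,-3}\,\dot c\,\cos\theta
-K|{\bf k}|^2(\dot y+\dot y_{\theta\theta}).$$
For $\dot y$ of class $C^2$ it is an isomorphism onto the even continuous
functions of zero mean. The implicit function theorem gives a family that is
analytic in $({\bf k},\bar\rho,\bar{\bm\mu},\sigma)$, where
$\bar{\bm\mu}=\langle\bm\mu\rangle$. It is jointly analytic in $\theta$ as
well, because $\rho$ solves an analytic ordinary differential equation.

The mean energy is
$$\langle P_H\rangle=\frac{|\bar{\bm\mu}|^2}{2\bar\rho}+e(\bar\rho)
+\frac{\sigma^2}{2}\,(e_{\rho\rho}+K|{\bf k}|^2)+O(\sigma^3).$$
Hence the points with small $\sigma\neq0$ are regular. Let $I^*$ be obtained
from $H$ by subtracting $(\bar{\bm\mu}/\bar\rho)\cdot\int\bm\mu\,d^dx$ and the
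multiple of the mass that makes the constant state critical. Its frequency at
$\sigma=0$ is
$$\omega+{\bf k}\cdot\bar{\bm\mu}/\bar\rho=c_0|{\bf k}|/\bar\rho\neq0 .$$

By Theorems \ref{main} and \ref{ham}, the averaged bracket is Poisson and the
Whitham system is Hamiltonian. This holds on every connected analytic
continuation of the family, with no restriction on the amplitude or on the
vorticity of the mean flow.

Assumption (A) fails on each of these waves. For any constant vector
${\bf n}\perp{\bf k}$ and any periodic function $g(\theta)$, the covector
$$\kappa=-g(\theta)\,{\bf n}\cdot{\bf v},\qquad {\bf w}=g(\theta)\,{\bf n}$$
is annihilated by (\ref{fluid}).

\paragraph{Condition 1) cannot be omitted.}
Take $d=n=1$, $B=\partial_x$, $s=0$ and
$I^1=\frac12\int(\varphi^2+\varphi_x^2)\,dx$. The functions
$\Phi=\sigma(1+\cos\theta)$ with $k>0$ form an analytic family, with
$\omega=k+k^3$. It contains the critical point $\varphi_0=0$ of $I^1$, so
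condition 2) holds. Condition 1) fails.

The current of the density is
$Q=\frac12(\varphi-\varphi_{xx})^2+\varphi_x\varphi_t$, and
$$U=\frac{\sigma^2}{4}(3+k^2),\qquad
\langle Q\rangle=\frac{3+4k^2+3k^4}{3+k^2}\;U .$$
Up to an additive constant in $\langle Q\rangle$, the bracket of $\int qU\,dX$
and $\int gU\,dX$ is $\int\langle Q\rangle(qg_X-gq_X)\,dX$. For the functionals
$\int fS\,dX$, $\int qU\,dX$, $\int gU\,dX$ we obtain
$${\rm Jac}=\int f\,\omega\,\big(\omega_k-\langle Q\rangle_U\big)\,
(qg_X-gq_X)\,dX .$$
Since $\omega_k-\langle Q\rangle_U=6k^2/(3+k^2)\neq0$, the Jacobi identity
fails.

\paragraph{Condition 2) cannot be omitted.}
Take $d=1$ and add to (\ref{fluid}) a second density $\chi$, which enters the
operator in the same way as $\rho$. The four commuting integrals are
$$\int\mu\,dx,\qquad\int\rho\,dx,\qquad\int\chi\,dx,\qquad
\int(\rho\ln\rho+\chi^2)\,dx .$$
The first generates translations, and the next two have zero flows. The last
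generates $\mu_t=-\Pi_x$, $\rho_t=\chi_t=0$, where $\Pi=\rho+\chi^2$. Hence
$$\mu=\bar\mu,\qquad
\chi=\bar\chi+\sigma\cos\theta+\bar\mu\,\sigma^2\cos3\theta,\qquad
\rho=\bar\rho+\langle\chi^2\rangle-\chi^2$$
defines, for small $\sigma$ and $k>0$, an analytic family with $m=1$ and
$s=3=n$. The function $\Pi$ is constant on each wave. Condition 1) holds at
$\sigma=0$. A combination that is critical there cannot contain
$\int\mu\,dx$, so its frequency is zero and 2) fails.

Let $E$ be the mean of the last density, and put
$y=\Pi-\bar\rho=\langle\chi^2\rangle$. For $\bar\chi=0$ we have
$y=\frac12(\sigma^2+\bar\mu^2\sigma^4)$ and
$\langle\chi^4\rangle=\frac32y^2+\frac12\bar\mu\sigma^5+O(\sigma^6)$. Therefore
$$E=\bar\rho\ln\bar\rho+y+\frac{y^2+\bar\mu\,\sigma^5}{4\bar\rho}
+O(\sigma^6).$$
So the points with $\bar\chi=0$ and small $\sigma\neq0$ are regular, and
$\Pi_{\bar\mu}\neq0$ there in the coordinates
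$(k,\bar\mu,\bar\rho,\bar\chi,E)$.

In the averaged bracket $E$ commutes with $S$, $\bar\rho$, $\bar\chi$ and
itself, while
$$\Big\{\int qE\,dX,\int r\bar\mu\,dX\Big\}_\AV
=\int(q_X\,rE-q\,r_X\Pi)\,dX .$$
For the functionals $\int gE\,dX$, $\int qE\,dX$, $\int r\bar\mu\,dX$ this
gives
$${\rm Jac}=\int r_X\,\Pi_{\bar\mu}\,(E+\Pi)\,(qg_X-gq_X)\,dX .$$
At $\bar\rho=1$ the factor $E+\Pi$ is close to $1$, so the Jacobi identity
fails again.

\begin{thebibliography}{99}

\bibitem{MinimalSet} A.Ya. Maltsev, On the minimal set of conservation laws
and the Hamiltonian structure of the Whitham equations, arXiv:1403.3935.

\bibitem{Olver} P.J. Olver, \emph{Applications of Lie Groups to Differential
Equations}, 2nd ed., Springer, 1993.

\bibitem{HMRW} D.D. Holm, J.E. Marsden, T. Ratiu, A. Weinstein, Nonlinear
stability of fluid and plasma equilibria, \emph{Phys. Rep.} {\bf 123} (1985),
1--116.

\bibitem{Whitham} G.B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley,
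1974.

\bibitem{DN83} B.A. Dubrovin, S.P. Novikov, Hamiltonian formalism of
one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham
averaging method, \emph{Soviet Math. Dokl.} {\bf 27} (1983), 665--669.

\bibitem{DN89} B.A. Dubrovin, S.P. Novikov, Hydrodynamics of weakly deformed
soliton lattices. Differential geometry and Hamiltonian theory,
\emph{Russian Math. Surveys} {\bf 44}:6 (1989), 35--124.

\bibitem{MalPav} A.Ya. Maltsev, M.V. Pavlov, On Whitham's averaging method,
\emph{Funct. Anal. Appl.} {\bf 29} (1995); arXiv:nlin/0306053.

\bibitem{Izv} A.Ya. Maltsev, The conservation of the Hamiltonian structures
in Whitham's method of averaging, \emph{Izv. Math.} {\bf 63} (1999);
arXiv:solv-int/9611008.

\bibitem{Sigma} A.Ya. Maltsev, Whitham's method and Dubrovin--Novikov bracket
in single-phase and multiphase cases, \emph{SIGMA} {\bf 8} (2012), 103.

\bibitem{JMP} A.Ya. Maltsev, The multi-dimensional Hamiltonian structures in
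the Whitham method, arXiv:1211.5756.

\bibitem{Pseudo} A.Ya. Maltsev, The averaging of multi-dimensional Poisson
brackets for systems having pseudo-phases, arXiv:1402.3686.

\bibitem{Canon} A.Ya. Maltsev, On the canonical forms of the
multi-dimensional averaged Poisson brackets, arXiv:1502.04468.

\bibitem{Survey} A.Ya. Maltsev, S.P. Novikov, Poisson brackets of
hydrodynamic type and their generalizations, arXiv:2010.14887.

\bibitem{BGMR} S. Benzoni-Gavage, C. Mietka, L.M. Rodrigues, Modulated
equations of Hamiltonian PDEs and dispersive shocks, \emph{Nonlinearity}
{\bf 34} (2021), 578; arXiv:1911.10067.

\bibitem{Kuksin} S.B. Kuksin, \emph{Analysis of Hamiltonian PDEs}, Oxford
University Press, 2000.

\bibitem{Courant} T.J. Courant, Dirac manifolds, \emph{Trans. Amer. Math.
Soc.} {\bf 319} (1990), 631--661.

\bibitem{DMN} B.A. Dubrovin, V.B. Matveev, S.P. Novikov, Non-linear equations
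of Korteweg--de Vries type, finite-zone linear operators, and Abelian
varieties, \emph{Russian Math. Surveys} {\bf 31}:1 (1976), 59--146.

\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, Bifurcation from simple
eigenvalues, \emph{J. Funct. Anal.} {\bf 8} (1971), 321--340.

\end{thebibliography}

\end{document}
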